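\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\DU}{\mathrm{DU}}

\title{A short proof of the worst case formula for the\\
false discovery rate (FDR) of step up tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rejection curve generates a step up test for every number of hypotheses.
Heesen and Janssen determined the asymptotic worst case FDR of these tests
when the true $p$-values are independent. The present note gives a short
proof of their theorem. The upper bound comes from counting the $p$-values
above the threshold, and the lower bound from the law of large numbers at one
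point. No differentiability of the curve is needed, the upper limit turns out
to be a limit, and the upper bound holds for $n$ hypotheses with an error
$O(n^{-1/2})$. The argument also covers step down tests with concave curves.
In a separate part, the FDR control of the modified Storey test for dependent
blocks is reproved under a weaker condition on its tuning parameter.
\end{abstract}

\section{Introduction}

Step up and step down tests decide on $n$ null hypotheses by comparing the
ordered $p$-values with a sequence of critical values. Since Benjamini and
Hochberg \cite{BH}, their errors are commonly measured by the false discovery
rate (FDR), the mean proportion of true hypotheses among the rejected ones.
Linear critical values leave part of the FDR level unused when many hypotheses
are false. This led Finner et al.\ \cite{FDR} to nonlinear rejection curves
and to their asymptotically optimal rejection curve (AORC).

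Heesen and Janssen \cite[Theorem 5.1]{HJ} then treated general non-decreasing
curves $f$. They showed that under independence the asymptotic worst case FDR
of the step up test is
\[
 \sup_x\ \frac{x}{1-x}\,\frac{1-f(x)}{f(x)}.
\]
Their proof begins with concave curves. There a monotonicity theorem of
Benjamini and Yekutieli \cite{BY} reduces the problem to Dirac uniform
configurations, which are analysed along subsequences in three cases, according
to whether the share of true hypotheses tends to $0$, to an interior point or
to $1$. A general curve is then compared with a concave modification of the
AORC. The matching lower bound uses mixture models with a unique crossing
point, whose construction requires one-sided differentiability of $f$. Four
lemmas support these steps. We know of no other proof of the full theorem. The
closest earlier result, Theorem 5.1 of Finner et al.\ \cite{FDR}, is an upper
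bound which also passes through Dirac uniform configurations and subsequences;
see also Gontscharuk \cite{G} and Blanchard et al.\ \cite{BDRV}.

In this note the theorem is proved without any of these reductions and without
locating the threshold of the test. Beyond elementary probability, only the
Glivenko--Cantelli theorem is used. The first step, replacing one true
$p$-value by zero, is a standard one; see \cite[Theorem 4.3]{FDR},
\cite[Section 7]{HJ} and Benditkis et al.\ \cite{BHJ}. The simplification lies
in the next step: the resulting random variable is bounded pointwise by a
count of the accepted hypotheses. Our lower bound is a one-sided version of
the calculation by which the AORC was found in \cite[Section 3]{FDR}.

Section \ref{S2} fixes the notation. Section \ref{S3} states the finite sample
inequality, and Section \ref{S4} the worst case formula, Theorem \ref{main},
together with its step down version. Section \ref{S5}, which is not needed for
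these results, concerns the block model of \cite{HJ}. All proofs are given in
Section \ref{S6}.

\section{Basic notation and models}\label{S2}

We adopt the models of \cite{HJ}. The $p$-values are
\[
 p_i=\epsilon_iU_i+(1-\epsilon_i)\xi_i,\qquad 1\le i\le n,
\]
where $\epsilon_i\in\{0,1\}$ and $\xi_i\in[0,1]$ are random and $U_i$ is
uniform on $(0,1)$. Call $p_i$ true if $\epsilon_i=1$ and false otherwise. Let
$p_{1:n}\le\dots\le p_{n:n}$ be the order statistics, $\hat F_n$ the empirical
distribution function of all $p$-values, and $V(t)$ the number of true
$p$-values in $[0,t]$.

\begin{definition}[Dependence structures]
(a) In the \textbf{basic independence (BI) model} the variables
$U_1,\dots,U_n$ are independent of each other and jointly independent of the
vector $(\epsilon_i,\xi_i)_{i\le n}$, whose law is arbitrary. The set of these
distributions is denoted by $\mathcal P_n$. It contains the Dirac uniform
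configuration $\DU(n,n_0)$, in which the first $n_0$ of the $p$-values are
true and the others are false and equal to $0$.

(b) In the \textbf{reverse martingale model}, used only in Section \ref{S5},
the following holds given $\epsilon=(\epsilon_i)_{i\le n}$. For each true
$p_i$ the process $1\{p_i\le t\}/t$, $0<t\le1$, is a reverse martingale for
$\mathcal F_t=\sigma(\epsilon,\,1\{p_j\le s\}:j\le n,\ s\ge t)$.
\end{definition}

For critical values $0<\alpha_{1:n}\le\dots\le\alpha_{n:n}<1$, the step up (SU)
and step down (SD) tests reject the $R$ smallest $p$-values, where
\[
 R=\max\{j:p_{j:n}\le\alpha_{j:n}\}\quad\mbox{and}\quad
 R=\max\{j:p_{l:n}\le\alpha_{l:n}\mbox{ for all }l\le j\},
\]
respectively, with $\max\emptyset=0$. For both tests
$p_{R+1:n}>\alpha_{R+1:n}$ unless $R=n$. Hence
\begin{equation}\label{count}
 \#\{i:p_i\le\alpha_{R:n}\}=R\qquad\mbox{if }R\ge1.
\end{equation}
If $V$ denotes the number of rejected true $p$-values, then $\FDR=E(V/R)$,
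with $0/0=0$.

By a rejection curve we mean a continuous non-decreasing function
$f:[0,x_0]\to[0,1]$, where $0<x_0<1$, such that
\begin{equation}\label{curve}
 f(0)=0,\qquad f(x_0)=1,\qquad f(x)\ge(1+\eta)x
 \quad\mbox{for some $\eta>0$ and all $x$.}
\end{equation}
Its critical values are $\alpha_{j:n}=\min\{x:f(x)\ge j/n\}$. They lie in
$(0,x_0]$, and continuity gives
\begin{equation}\label{crit}
 f(\alpha_{j:n})=j/n.
\end{equation}
Finally, put
\begin{equation}\label{beta}
 h(x)=\frac{1-f(x)}{1-x},\qquad
 \beta=\sup_{0<x\le x_0}\frac{x\,h(x)}{f(x)}.
\end{equation}

\section{An inequality for the FDR}\label{S3}

We begin with a question for fixed $n$.
\begin{itemize}
 \item By how much can the FDR of a test generated by $f$ exceed $\beta$?
\end{itemize}
The answer involves the discrepancy of $r$ independent uniform variables,
\[
 \Delta_r=\sup_{0\le t\le1}\bigl|\#\{j\le r:U_j\le t\}-rt\bigr|,
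 \qquad \Delta_0=0.
\]

\begin{proposition}\label{ineq}
Let $f$ be a rejection curve. Under every distribution in $\mathcal P_n$, the
SU test and the SD test generated by $f$ satisfy
\begin{equation}\label{bound}
 \FDR\le\beta+\frac1n+\frac{\max_{r<n}E\Delta_r}{n(1-x_0)}.
\end{equation}
\end{proposition}

\begin{remark}
(a) The idea is that, at the threshold $t$ of the test, $nh(t)$ equals the
Storey type estimator $n(1-\hat F_n(t))/(1-t)$, which cannot fall far below the
number of true $p$-values. The view of nonlinear critical values as an implicit
estimate of this number is familiar, see Gavrilov et al.\ \cite{GBS} and
Blanchard and Roquain \cite{BR}.

(b) The Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant
\cite{M} states that $P(\Delta_r>s)\le2e^{-2s^2/r}$ for $r\ge1$ and $s>0$.
Integration gives $E\Delta_r\le\sqrt{\pi r/2}$, and so
\[
 \FDR\le\beta+\frac1n+\frac1{1-x_0}\sqrt{\frac{\pi}{2n}}.
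\]
This explicit form is not needed below. Blanchard et al.\
\cite[Corollary 4.5]{BDRV} give rates for a related quantity, the excess over
the Dirac uniform FDR. Their bound deteriorates as the share of true hypotheses
approaches one, whereas (\ref{bound}) does not depend on that share.
\end{remark}

\section{Applications under independence: the asymptotic worst case}\label{S4}

The following statement contains Theorem 5.1 of \cite{HJ}.

\begin{theorem}\label{main}
For the SU tests generated by any rejection curve $f$,
\begin{equation}\label{limit}
 \lim_{n\to\infty}\ \sup_{P\in\mathcal P_n}\FDR_P=\beta
 =\sup_{0<x\le x_0}\frac{x}{1-x}\,\frac{1-f(x)}{f(x)},
\end{equation}
and $0<\beta<1$.
\end{theorem}

\begin{remark}
(a) In \cite{HJ} the curve is also assumed to be left-sided differentiable,
and the conclusion concerns the upper limit. The supremum there formally
includes $x=0$, which contributes nothing under the convention $0/0=0$.

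(b) The proof shows that $\max_{n_0\le n}\FDR_{\DU(n,n_0)}\to\beta$. Thus
Dirac uniform configurations reach the overall worst case in the limit, whether
or not $f$ is concave.

(c) For $0<\alpha<1$ the inequality $\beta\le\alpha$ rearranges to
$f(x)\ge x/(\alpha+(1-\alpha)x)$ on $[0,x_0]$. The right hand side is the AORC
of \cite{FDR}.
\end{remark}

A small addition to the proof yields Theorem 5.2 of \cite{HJ} as well.

\begin{theorem}\label{sd}
If the rejection curve $f$ is concave, then (\ref{limit}) also holds for the
SD tests generated by $f$.
\end{theorem}

\section{Adaptive control under block dependence}\label{S5}

We now turn to data dependent critical values. Fix $\alpha,\lambda\in(0,1)$ and
$\kappa\ge1$, and put
\begin{equation}\label{storey}
 \hat n_0=\frac{n(1-\hat F_n(\lambda))+\kappa}{1-\lambda},\qquad
 \hat\alpha_{j:n}=\min\Bigl(\frac{j\alpha}{\hat n_0},\lambda\Bigr).
\end{equation}
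The choice $\kappa=1$ gives the test of Storey et al.\ \cite{STS}.

\begin{theorem}\label{block}
Assume the reverse martingale model. Let $\{1,\dots,n\}$ be split into $k$
blocks of size at most $m$. Suppose that, given $\epsilon$, the $k$ vectors
formed by the true $p$-values of the blocks are independent. If $\kappa\ge m$,
then the SU test with the critical values (\ref{storey}) satisfies
\begin{equation}\label{blockbound}
 \FDR\le\frac{\alpha}{\lambda}E\Bigl(\frac{V(\lambda)}{\hat n_0}\Bigr)\le\alpha.
\end{equation}
\end{theorem}

\begin{remark}
(a) Theorem 6.3 of \cite{HJ} requires $\kappa\ge m+(mk-N_{\min})$, where
$N_{\min}\le n$ is an almost sure lower bound for the number of true
$p$-values. The term in parentheses can therefore be dropped, as the
simulations in \cite{HJ} suggested.

(b) The first inequality in (\ref{blockbound}) is due to \cite{HJ}, and we prove
it by the stopping argument of \cite{STS} and \cite{HJ}. For the second one we
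leave out one block, as do Guo and Sarkar \cite{GS}, who use $\kappa=m$ in a
different test and assume $\lambda\ge(2k+3)^{-2/(k+2)}$. We then exchange the
events $\{p_i\le\lambda\}$ and $\{p_i>\lambda\}$, a device known from the
independent case. This works for every $\lambda$.
\end{remark}

\section{Proofs}\label{S6}

\subsection{Proof of Section \ref{S3}}

\noindent{\sc Proof of Proposition \ref{ineq}.}
Condition on $(\epsilon_i,\xi_i)_{i\le n}$. The false $p$-values are then
constants, and the true ones are $n_0$ independent uniform variables. We may
assume $n_0\ge1$.

Fix a true $p_i$ and run the test with $p_i$ replaced by $0$. Let $R'\ge1$ be
the resulting number of rejections and let $T=\alpha_{R':n}$. Both are
independent of $p_i$. If the original test rejects $p_i$, the replacement does
not increase the first $R$ order statistics and does not change the others, so
that $R'=R$ and $p_i\le T$. Consequently,
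\begin{equation}\label{loo}
 E\Bigl(\frac{1\{p_i\mbox{ is rejected}\}}{R}\Bigr)
 \le E\Bigl(\frac{1\{p_i\le T\}}{R'}\Bigr)=E\Bigl(\frac{T}{R'}\Bigr).
\end{equation}
By (\ref{count}) and (\ref{crit}), exactly $n-R'=n(1-f(T))$ entries of the
modified vector exceed $T$. The other $n_0-1$ true $p$-values supply at least
$(n_0-1)(1-T)-\Delta$ of these entries, where $\Delta$ is their discrepancy and
has the law of $\Delta_{n_0-1}$. Division by $1-T\ge1-x_0$ gives
\[
 n_0\le nh(T)+1+\frac{\Delta}{1-x_0}.
\]
Multiply this by $T/R'=T/(nf(T))$, which is at most $1/n$. By (\ref{beta}),
\[
 n_0\,\frac{T}{R'}\le\beta+\frac1n+\frac{\Delta}{n(1-x_0)}.
\]
Take expectations and sum (\ref{loo}) over the $n_0$ true $p$-values to obtain
(\ref{bound}).\hfill$\square$

\subsection{Proofs of Section \ref{S4}}

\noindent{\sc Proof of Theorem \ref{main}.}
On $(0,x_0]$ we have $0\le h(x)<1$ and $0<x/f(x)\le1/(1+\eta)$, and $h$ is
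positive near $0$. Hence $0<\beta<1$.

\medskip\noindent
{\bf (I)} \emph{Upper bound.} The Glivenko--Cantelli theorem says that
$\Delta_r/r\to0$ almost surely. Since $\Delta_r\le r$, it follows that
$E\Delta_r=o(r)$ and therefore $\max_{r<n}E\Delta_r=o(n)$. Thus the right hand
side of (\ref{bound}) tends to $\beta$.

\medskip\noindent
{\bf (II)} \emph{Lower bound.} Fix $x\in(0,x_0)$ with $h(x)>0$ and a number
$0<\zeta<h(x)$. Under $\DU(n,n_0)$ with $n_0=\lfloor\zeta n\rfloor$, the law of
large numbers gives
\[
 \hat F_n(x)\to1-\zeta(1-x)>f(x)\qquad\mbox{in probability.}
\]
On the event $\{\hat F_n(x)>f(x)\}$ the index $j=n\hat F_n(x)$ satisfies
$f(\alpha_{j:n})>f(x)$, whence $p_{j:n}\le x<\alpha_{j:n}$. Therefore
\begin{equation}\label{many}
 P\bigl(R\ge n\hat F_n(x)\bigr)\to1.
\end{equation}
At most $n-n_0$ of the rejected $p$-values are false, so
$V/R\ge1-(n-n_0)/R$. As $V/R\ge0$, (\ref{many}) yields
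\[
 \liminf_{n\to\infty}\ \sup_{P\in\mathcal P_n}\FDR_P
 \ge1-\frac{1-\zeta}{1-\zeta(1-x)}=\frac{\zeta x}{1-\zeta(1-x)}.
\]
For $\zeta\uparrow h(x)$ the right hand side tends to $xh(x)/f(x)$. The
supremum of these values is $\beta$.\hfill$\square$

\bigskip\noindent{\sc Proof of Theorem \ref{sd}.}
Proposition \ref{ineq} covers SD tests, so only (\ref{many}) has to be checked
again. Keep the setting of (II) and let $g(t)=1-\zeta(1-t)$. The concave
function $f-g$ is negative at $x$ and positive at $x_0>x$. Hence
$f-g\le f(x)-g(x)<0$ on $[0,x]$. By the Glivenko--Cantelli theorem
$\sup_t|\hat F_n(t)-g(t)|\to0$ in probability, so $\hat F_n>f$ on $[0,x]$ with
probability tending to one. On this event let $1\le j\le n\hat F_n(x)$. If
$\alpha_{j:n}\le x$, then $\hat F_n(\alpha_{j:n})>f(\alpha_{j:n})=j/n$.
Otherwise $\hat F_n(\alpha_{j:n})\ge\hat F_n(x)\ge j/n$. In both cases
$p_{j:n}\le\alpha_{j:n}$, which proves (\ref{many}).\hfill$\square$

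\subsection{Proof of Section \ref{S5}}

\noindent{\sc Proof of Theorem \ref{block}.}
We work conditionally on $\epsilon$. Each true $p_i$ is uniform, because the
martingale $1\{p_i\le t\}/t$ equals $1$ at $t=1$.

The estimator $\hat n_0$ is $\mathcal F_\lambda$-measurable, and
$\tau=\hat\alpha_{\max(R,1):n}$ takes finitely many values in $(0,\lambda]$.
For $t\le\lambda$,
\[
 \{\tau\ge t\}=\{\hat\alpha_{1:n}\ge t\}\cup\bigcup_{j=1}^n
 \{\hat\alpha_{j:n}\ge t,\ n\hat F_n(\hat\alpha_{j:n})\ge j\}\in\mathcal F_t,
\]
so $\tau$ is a reverse stopping time. Optional stopping gives
$E(V(\tau)/\tau\mid\mathcal F_\lambda)=V(\lambda)/\lambda$. Since $V=V(\tau)$
and $\max(R,1)\ge\tau\hat n_0/\alpha$,
\[
 \FDR\le E\Bigl(\frac{\alpha}{\hat n_0}\,\frac{V(\tau)}{\tau}\Bigr)
 =\frac\alpha\lambda E\Bigl(\frac{V(\lambda)}{\hat n_0}\Bigr).
\]

Let $W$ be the number of true $p$-values above $\lambda$. For a true $p_i$ let
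$W_i$ count those of them which lie outside the block of $i$. Then $W_i$ is
independent of $p_i$, and $W\le W_i+m\le(1-\lambda)\hat n_0$. Thus
\begin{align*}
 E\Bigl(\frac{1\{p_i\le\lambda\}}{\hat n_0}\Bigr)
 &\le(1-\lambda)E\Bigl(\frac{1\{p_i\le\lambda\}}{W_i+m}\Bigr)\\
 &=\lambda E\Bigl(\frac{1\{p_i>\lambda\}}{W_i+m}\Bigr)
 \le\lambda E\Bigl(\frac{1\{p_i>\lambda\}}{W}\Bigr).
\end{align*}
Summation over the true $p$-values gives
$E(V(\lambda)/\hat n_0)\le\lambda P(W>0)\le\lambda$. Integration over
$\epsilon$ completes the proof.\hfill$\square$

\end{document}
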